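\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\e}{\epsilon}
\newcommand{\del}{\partial}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The rate of convergence of Ricci flow on surfaces of hyperbolic type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Ricci flow starting from an arbitrary metric conformal to a complete hyperbolic
metric $h$. We determine the relative deviation of the rescaled flow from $h$, at every point and
time and up to an absolute constant, in terms of the heat kernel of $h$ and the initial areas of
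unit balls. It follows that the normalized flow converges exponentially on compact sets if and only
if the initial area of hyperbolic balls grows at most exponentially. On a punctured compact surface
we compute the exponent, which depends on the area growth and on the small eigenvalues of $h$.
\end{abstract}

\section{Introduction}
A connected Riemann surface $M$ is of hyperbolic type if it is covered by the disk, or equivalently
if it carries a complete conformal metric $h$ of Gauss curvature $-1$. The examples of most interest
here are the compact surfaces with $\ell\ge1$ points removed and $\chi(M)<0$, which we call
\emph{punctured surfaces}; for these, $h$ has finite area and $\ell$ cusps. The Ricci flow deforms
any conformal metric $g_0$ on $M$ to $h$, and our subject is the speed at which it does so.

On closed surfaces the convergence is exponential \cite{Ha}. Ji, Mazzeo and Sesum \cite{JMS} proved
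the same on punctured surfaces when each end of $g_0$ is asymptotic to a multiple of a hyperbolic
cusp, and they asked for an analysis of all complete metrics of finite total curvature. Funnel ends
were treated in \cite{AAR} and conical ends in \cite{IMS}. The most general result is due to Giesen
and Topping \cite{GT}, with uniqueness proved in \cite{To}. For every smooth conformal metric $g_0$,
complete or not, there is exactly one solution $g(t)=u(\cdot,t)h$ of $\del_tg=-Rg$, $g(0)=g_0$, which
is complete for $t>0$. It exists for all time, $u\ge2t$, and $g(t)/2t\to h$ smoothly on compact sets.
They obtain a rate under the hypothesis $g_0\le Ch$, namely $O(t^{-1})$ in $\calC^0(M)$ and
$O(t^{-1+\e})$ in $\calC^k(M)$. We remove this hypothesis and give matching upper and lower bounds.

Throughout, $\Delta$, $\nabla$, $dA$, the distance $d$ and the balls $B_r(x)$ refer to $h$, and
$P_\sigma=e^{\sigma\Delta}$. Let $\mu$ be the area measure of $g_0$. Let $m_r(x)$ be the measure,
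for the lift of $\mu$ to the universal cover $\HH^2$, of the ball of radius $r$ about a lift of $x$.
Put $m=m_1$ and
\begin{equation}\label{eq:F}
F(\cdot,t)=2\int_0^\infty e^{-2\sigma}\,P_\sigma\one_{\{m>te^{-2\sigma}\}}\,d\sigma
=\frac1t\int_0^tP_{\frac12\log(t/t')}\one_{\{m>t'\}}\,dt' .
\end{equation}
Our main result says that this explicit function is the size of the error.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that, for every surface $M$ of hyperbolic type and every
conformal metric $g_0$ on $M$,
\[
C^{-1}F\ \le\ 1-\frac{2t}{u}\ \le\ CF\qquad\mbox{on }M\times(0,\infty).
\]
Wherever $F<C^{-1}$, one also has $|\nabla^k(u/2t)|\le C(k)F$ for all $k\ge1$.
\end{theorem}

Since $F\le t^{-1}\sup m$, this contains the rates of \cite{GT}, without the loss of $\e$.
For unbounded $m$ we measure convergence on compact sets. The normalized flow is
\[
\tilde g(\tau)=\tilde u\,h=\frac{g(t)}{1+2t},\qquad e^{2\tau}=1+2t .
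\]
It solves $\del_\tau\tilde g=(\rho-R)\tilde g$ with $\rho=-2$; other negative values of $\rho$ reduce
to this one by scaling. Define $\omega_*\in[0,\infty]$ to be the supremum of all $\omega$ such that
$\tilde g(\tau)-h=O(e^{-\omega\tau})$ in $\calC^\infty_{\rm loc}$. Fix a point $o\in M$.

\begin{corollary}\label{co:exp}
The normalized flow converges exponentially, that is $\omega_*>0$, if and only if
$\limsup_{r\to\infty}r^{-1}\log\mu(B_r(o))<\infty$.
\end{corollary}

On a punctured surface the exponent can be computed. Write $|M|=-2\pi\chi(M)$ for the area of $h$,
and let $\lambda_*\in(0,\frac14]$ be the bottom of the nonzero spectrum of $-\Delta$. Set
\[
\alpha=\limsup_{r\to\infty}\frac1r\log\bigl|\,\mu(B_r(o))-|M|\,\bigr|,\qquad
\Omega(\alpha)=\frac{8}{1-\alpha+\sqrt{9\alpha^2+14\alpha+9}} .
\]
The function $\Omega$ decreases on $[-\frac59,\infty]$, with $\Omega(-\frac59)=\frac94$,
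$\Omega(0)=2$ and $\Omega(\infty)=0$. Negative values of $\alpha$ occur only when $\mu(M)=|M|$,
which is the area-preserving normalization.

\begin{theorem}\label{th:rate}
Let $g_0$ be any conformal metric on a punctured surface.
\begin{enumerate}
\item[(i)] If $\alpha>-\frac59$, then either $\omega_*=\Omega(\alpha)$, or
$\omega_*=2+\lambda<\Omega(\alpha)$ for an eigenvalue $\lambda\in(0,\frac14)$ of $-\Delta$. In
particular, $\omega_*=\Omega(\alpha)$ whenever $\Omega(\alpha)\le2+\lambda_*$, and hence for all
$\alpha\ge0$.
\item[(ii)] If $\alpha\le-\frac59$, then either $\omega_*\ge\frac94$, or $\omega_*=2+\lambda$ for such
an eigenvalue. If $\alpha<-\frac59$, then $\tilde g-h=O(e^{-(2+\lambda_*)\tau})$ in
$\calC^\infty_{\rm loc}$. No larger exponent is valid for all metrics of area $|M|$, even among those
equal to $h$ outside a compact set.
\item[(iii)] In all cases $e^{2\tau}(\tilde u-1)\to\mu(M)/|M|-1$ locally uniformly, the limit being
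$+\infty$ if $\mu(M)=\infty$.
\end{enumerate}
\end{theorem}

The area-preserving flows of \cite{JMS} have $\alpha=-1$, so their optimal exponent is
$2+\lambda_*$. In the range (ii), $\omega_*$ is not a function of $\alpha$, as the example $g_0=h$
shows, and we do not analyze exponents beyond $\frac94$. By Huber's theorem, Theorem~\ref{th:rate}
applies to all complete open oriented surfaces with finite total curvature and $\chi(M)<0$. For example,
ends $dr^2+r^{2p}d\theta^2$ with $|p|<1$ give $\alpha=(1+p)/(1-p)$. For such regular ends we also
find the leading term.

Write the cusps of $h$ as $E_j=\{y\ge1,\ \theta\in\RR/\ZZ\}$, with $h=y^{-2}(dy^2+d\theta^2)$, and
extend $y$ to a smooth positive function on $M$ which is less than $1$ elsewhere. For $s>1$, the
Eisenstein series $\calE_j(\cdot,s)$ is the solution of $\Delta\calE_j=s(s-1)\calE_j$ for which
$\calE_j-y^s\one_{E_j}$ is bounded; see \cite{Iw}.

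\begin{theorem}\label{th:lead}
Let $M$ be a punctured surface and $a>1$. Suppose that $y^{-a}u(\cdot,0)\to c_j\in[0,\infty)$ as
$y\to\infty$ in $E_j$. Put $\gamma=\frac12\Omega(a-1)$. Then, locally uniformly,
\[
\lim_{t\to\infty}t^{\gamma}\Bigl(\frac{u}{2t}-1\Bigr)
=\Theta(a)\sum_{j=1}^\ell c_j^\gamma\,\calE_j(\cdot,a\gamma),
\]
where $\Theta(a)\in(0,\infty)$ depends only on $a$.
\end{theorem}

Thus for cylindrical ends of circumferences $L_j$, the error is asymptotic to a universal multiple of
$t^{-1/\sqrt2}\sum_j L_j^{\sqrt2}\calE_j(\cdot,\sqrt2)$.

Rates which vary continuously with the tail of the initial data are known for fast diffusion on
$\RR^n$ \cite{FVWY}, and rates in weighted norms were obtained in \cite{JV} for small perturbations of
cusped hyperbolic three-manifolds. Our main outside tools are the smoothing estimate and the
well-posedness theory of Topping and Yin \cite{TY1,TY2,TY3}. We recall these in \S2 and derive local
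bounds from them. In \S3 we observe that $1-2t/u$ is always a supersolution of the linearized
equation, while a comparable function is a subsolution wherever the nearby initial area is small
relative to $t$; this gives Theorem~\ref{th:main}. The other three results are proved in \S\S4--6.

\section{Local estimates}
In this section and the next we lift everything to $\HH^2$. The letters $c,C$ denote positive
constants, which are absolute unless a dependence is indicated. The flow equation is
\begin{equation}\label{eq:flow}
\del_tu=\Delta\log u+2 ,
\end{equation}
and it is invariant under $u\mapsto\lambda u(\cdot,t/\lambda)$, $\mu\mapsto\lambda\mu$. We use the
following known facts.
\begin{enumerate}
\item[(A)] For each nonatomic Radon measure $\mu$ on a surface of hyperbolic type, there is a unique
smooth complete conformal Ricci flow on $(0,\infty)$ whose area measure tends weakly to $\mu$ as
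$t\to0$. A smaller measure gives a smaller flow \cite[Theorems 1.1, 1.2]{TY3}.
\item[(B)] For this flow, $u\ge2t$ and $u/t$ is nonincreasing in $t$. These follow from Chen's bound
$R\ge-1/t$ \cite{Ch}; see \cite[Lemma 2.1]{GT}.
\item[(C)] Let $B$ be a disk with complete hyperbolic metric $h_B$. A smooth conformal Ricci flow on
$B$, not necessarily complete, with $g(t_1)\le\lambda h_B$ satisfies
$g(t)\le(\lambda+2(t-t_1))h_B$ for $t\ge t_1$ \cite[Lemma 2.1]{GT}.
\item[(D)] If $U|dz|^2$ is a smooth Ricci flow on $\{|z|<2r\}\times[0,T)$ whose initial area is at
most $2\pi t$, where $0<t<T$, then $U(\cdot,t)\le Cr^{-2}t$ on $\{|z|<r\}$
\cite[Theorem 2.1]{TY2}.
\end{enumerate}
Until \S6 we allow $\mu$ to be any nonatomic Radon measure. Applying (D) on $B_{1/2}(x)$, with a
starting time which tends to $0$, gives an absolute constant $C_0$ such that
\begin{equation}\label{eq:smooth}
m(x)\le t\quad\Longrightarrow\quad u(x,t)\le C_0t .
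\end{equation}

We measure the error by the three nonnegative functions
\[
w=u-2t,\qquad f=\log\frac u{2t},\qquad q=1-\frac{2t}u=1-e^{-f}.
\]
With $D=2t\del_t$, equation (\ref{eq:flow}) becomes $e^fDf=\Delta f-2(e^f-1)$, and $Df\le0$ by (B).
The linearization at $f=0$ is
\[
\calL=D-\Delta+2 .
\]
Since $\Delta q=e^{-f}(\Delta f-|\nabla f|^2)=Df+2q-e^{-f}|\nabla f|^2$, we have
\begin{align}
\calL f&=-(e^f-1)Df-2(e^f-1-f),\label{eq:Lf}\\
(2-\Delta)q&=-Df+e^{-f}|\nabla f|^2\ \ge0,\label{eq:ellq}\\
\calL q&=-q\,Df+e^{-f}|\nabla f|^2\ \ge0.\label{eq:Lq}
\end{align}

We first follow the local area, by the cutoff method of Herrero and Pierre \cite{HP}. Let $\phi_x$ be
the multiple of $(\cosh2-\cosh d(x,\cdot))_+^4$ with integral $1$, and let $S$ be the averaging
operator $S\psi(x)=\int\phi_x\psi\,dA$. Put $W=Sw$. Its limit at $t=0$ is $W(x,0)=\int\phi_x\,d\mu$,
so that
\[
c\,m\le W(\cdot,0)\le Cm_2 .
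\]

\begin{lemma}\label{le:area}
The function $t^CW(x,t)$ is nondecreasing in $t$, and
\[
\tfrac12W(x,0)-Ct\le W(x,t)\le2W(x,0)+Ct .
\]
\end{lemma}
\begin{proof}
For $\eta=\cosh2-\cosh d$ we have $\Delta\eta^4=12\eta^2\sinh^2d-8\eta^3\cosh d$. Hence
$\Delta\phi_x\ge-C\phi_x$ and $|\Delta\phi_x|\le C\phi_x^{1/2}$. Now
$\del_tW=\int f\Delta\phi_x\,dA$, and $f=\log(1+w/2t)$ is at most $w/2t$ and at most $(w/2t)^{1/2}$.
The first bound gives $\del_tW\ge-CW/t$. The second, with the Cauchy--Schwarz inequality, gives
$|\del_tW|\le C(W/t)^{1/2}$, so $|W(x,t)^{1/2}-W(x,0)^{1/2}|\le Ct^{1/2}$.
\end{proof}

The next two lemmas show that $q$ is of order one until time $m(x)$, and is small once $t$ is much
larger than the initial area near $x$.

\begin{lemma}\label{le:lower}
If $m(x)\ge t$, then $q(x,t)\ge c$.
\end{lemma}
\begin{proof}
By scaling we may take $t=1$. By (A) we may replace $\mu$ with the smaller measure
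$\mu|_{B_1(x)}/m(x)$, which has total mass $1$. Then $u(\cdot,1)\le C_0$ everywhere by
(\ref{eq:smooth}), so $q=w/u\ge w/C_0$ at time $1$. Since $W(x,0)\ge c$, Lemma~\ref{le:area} gives
a positive absolute lower bound for $W(x,t_0)$ at a small absolute time $t_0$, and then for $W(x,1)$.
By (\ref{eq:ellq}), $e^{2\sigma}q(\cdot,1)$ is a nonnegative supersolution of the heat equation in
$\sigma$. Therefore, at time $1$,
\[
q(x)\ge e^{-2}P_1q(x)\ge c\,Sq(x)\ge c\,W(x,1)/C_0 . \qedhere
\]
\end{proof}

\begin{lemma}\label{le:upper}
\begin{enumerate}
\item[(a)] If $4m_3(x)\le t$, then at $(x,t)$ we have $f\le C$, $|Df|\le Cf$ and
$|\nabla^kf|\le C(k)f$.
\item[(b)] For each $\delta>0$ there are $r\ge3$ and $\Lambda\ge4$, depending only on $\delta$, such
that $\Lambda m_r(x)\le t$ implies $f(x,t)\le\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By (\ref{eq:smooth}), the function $v=e^f-1$ satisfies $0\le v\le C_0$ on
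$B_2(x)\times[t/4,\infty)$. It solves
\[
Dv={\rm div}\bigl((1+v)^{-1}\nabla v\bigr)-2v,
\]
which is uniformly parabolic in the time variable $\frac12\log t$. Interior H\"older and Schauder
estimates \cite{LSU} bound all derivatives of $v$ on a smaller cylinder. We may thus regard this as a
linear equation for $v$ whose coefficients have bounded derivatives. Linear interior estimates,
Moser's Harnack inequality and the monotonicity of $v$ in $t$ give, in turn,
\[
(|Dv|+|\nabla^kv|)(x,t)\le C(k)\sup_{B_1(x)\times[t/2,t]}v\le C(k)\,v(x,2t)\le C(k)\,v(x,t).
\]
As $v$ is bounded, the same estimates hold for $f=\log(1+v)$.

(b) Let $t_1=t/\Lambda$ and $B=B_{r-1}(x)$. On $B$ we have $m\le t_1$, so
$g(t_1)\le C_0t_1h\le C_0t_1h_B$. Since $h_B=\coth^2(\frac{r-1}2)\,h$ at $x$, (C) gives
\[
e^{f(x,t)}\le\Bigl(1+\frac{C_0}{2\Lambda}\Bigr)\coth^2\frac{r-1}2 ,
\]
which is at most $e^\delta$ for large $r$ and $\Lambda$.
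\end{proof}

\section{The two-sided estimate}
We need a maximum principle on arbitrary open sets of space-time. Closures and boundaries are taken
in $\HH^2\times(0,\infty)$, so no condition is imposed at $t=0$.

\begin{lemma}\label{le:max}
Let $U\subset\HH^2\times(0,\infty)$ be open. Suppose that $\psi$ is continuous and bounded above on
$\overline U$, that it is smooth in $U$ with $\calL\psi\le0$, and that $\psi\le0$ on $\del U$. Then
$\psi\le0$ in $U$.
\end{lemma}
\begin{proof}
The functions $\cosh d(o,\cdot)$ and $1/t$ are annihilated by $\calL$. Let
$\psi_\e=\psi-\e(\cosh d(o,\cdot)+1/t)$. If $\psi_\e$ were positive somewhere in
$\overline U\cap\{t\le T\}$, its maximum over this set would be attained at a point of $U$. At that
point $\calL\psi_\e\ge2\psi_\e>0$, a contradiction. Now let $\e\to0$.
\end{proof}

By (\ref{eq:F}), $F$ is continuous and nonincreasing in $t$, and $0\le F\le1$. The second expression
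in (\ref{eq:F}) is Duhamel's formula for
\[
\calL F=2\cdot\one_{\{m(x)>t\}} .
\]
In particular $F$ is smooth, with $\calL F=0$, off the closure of the space-time set $\{m(x)>t\}$.

\begin{lemma}\label{le:Flow}
Let $r,\Lambda\ge1$. If $\Lambda m_r(x)>t$, then $F(x,t)\ge c(r,\Lambda)$.
\end{lemma}
\begin{proof}
Cover $B_r(x)$ by $N=N(r)$ balls of radius $\frac12$ with centers in $B_r(x)$. One of them, say $B$,
has $\mu(B)>t/(N\Lambda)$, and $m\ge\mu(B)$ on $B$. Thus $B\subset\{m>te^{-2\sigma}\}$ for
$\sigma\ge\sigma_0=\frac12\log(N\Lambda)$, and
\[
F(x,t)\ge2\int_{\sigma_0}^\infty e^{-2\sigma}P_\sigma\one_B(x)\,d\sigma\ge c(r,\Lambda). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{le:lower}, $q\ge c\ge cF$ on the closure of $\{m(x)>t\}$. On the complement,
$\calL(cF-q)\le0$ by (\ref{eq:Lq}). Lemma~\ref{le:max} gives $q\ge cF$ everywhere.

For the upper bound, (\ref{eq:Lf}) and Lemma~\ref{le:upper}(a) provide an absolute constant $C_1$
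such that $\calL f\le2C_1f^2$ wherever $4m_3\le t$. Fix $r$ and $\Lambda$ as in
Lemma~\ref{le:upper}(b), with $\delta=1/(2C_1)$, and set
\[
\Phi(f)=\frac f{1-C_1f},\qquad0\le f\le\delta .
\]
This function is increasing and convex, and $f(1-C_1f)\Phi'=\Phi$. Since
\[
\calL\Phi(f)=\Phi'\cdot(\calL f-2f)-\Phi''|\nabla f|^2+2\Phi ,
\]
we conclude that
\begin{equation}\label{eq:sub}
\calL\Phi(f)\le0\quad\mbox{and}\quad q\le\Phi(f)\le(1+Cq)q\qquad\mbox{wherever }\Lambda m_r\le t .
\end{equation}
Let $U$ be the complement of the closure of $\{\Lambda m_r(x)>t\}$. Outside $U$ we have $F\ge c$ by
Lemma~\ref{le:Flow}, so $q\le CF$ there. On $\overline U$ we have $f\le\delta$ and
$\Phi(f)\le2\delta$; in particular $\Phi(f)\le CF$ on $\del U$. As $\calL F=0$ in $U$,
Lemma~\ref{le:max} gives $q\le\Phi(f)\le CF$ in $U$.

Finally, the set $\{F<c\}$ lies in $U$, so the derivative bounds follow from
Lemma~\ref{le:upper}(a).
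\end{proof}

\section{Exponential convergence}
From now on constants may depend on $M$, $\mu$ and the exponents. To each $\omega\in(0,\frac94]$ we
attach
\begin{equation}\label{eq:param}
\gamma=\frac\omega2,\qquad s=\frac12+\sqrt{\frac94-\omega},\qquad\mbox{so that}\quad s(s-1)=2-\omega .
\end{equation}
A Mellin transform in $t$ converts Theorem~\ref{th:main} into an integral test.

\begin{proposition}\label{pr:mellin}
Let $0<\omega<2$, and let $G$ be the Green function of $2-\omega-\Delta$ with pole at $o$. If
$\int G\,m^\gamma\,dA$ is finite, then $\omega_*\ge\omega$. If it is infinite, then
$\omega_*\le\omega$.
\end{proposition}
\begin{proof}
By Tonelli's theorem,
\begin{equation}\label{eq:mellin}
\gamma\int_0^\infty t^{\gamma-1}F(o,t)\,dt
=2\int_0^\infty e^{-(2-\omega)\sigma}P_\sigma(m^\gamma)(o)\,d\sigma=2\int G\,m^\gamma\,dA .
\end{equation}
If this is finite, then $F(o,t)=O(t^{-\gamma})$ because $F$ is monotone in $t$. On any connected
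compact set, Lemma~\ref{le:upper}(a) applies for large $t$ and bounds $f$ and its derivatives by
multiples of $f(o,t)$. So $f=O(t^{-\gamma})$ in $\calC^\infty_{\rm loc}$ by Theorem~\ref{th:main}.
Since $\tilde u=(1-e^{-2\tau})e^f$, we obtain $\omega_*\ge\omega$. Conversely, if $\omega_*>\omega$,
then $F(o,t)\le Cq(o,t)=O(t^{-\gamma'})$ for some $\gamma'>\gamma$, and (\ref{eq:mellin}) is finite.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:exp}]
The covering map takes a ball of radius $r$ in $\HH^2$ onto $B_r(o)$. Its multiplicity is at most the
number of lifts of $o$ within distance $2r$ of a given one, which is $O(e^{2r})$. So the growth
condition is unchanged by lifting, and we may assume $M=\HH^2$. There $G$ is comparable to
$e^{-sd(o,\cdot)}$ away from its logarithmic pole, and $s\to2$ as $\omega\to0$.

If $m\le Ce^{pd(o,\cdot)}$, then $\int Gm^\gamma\,dA$ is finite when $p\gamma+1<s$, which holds for
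small $\omega$. Conversely, if $\omega_*>0$, the integral is finite for some $\omega$. Since
$m\ge\mu(B_{1/2}(x))$ on $B_{1/2}(x)$, this gives $\mu(B_{1/2}(x))^\gamma\le Ce^{sd(o,x)}$ for all
$x$. As $B_r(o)$ is covered by $O(e^r)$ such balls, $\mu$ grows at most exponentially.
\end{proof}

For the rest of the paper $M$ is a punctured surface. The function $\log y$ is Lipschitz and differs
from $d(o,\cdot)$ by a bounded amount. In the cusps, $\Delta=y^2(\del_y^2+\del_\theta^2)$. Define
\[
I(\omega)=\int_Mm^\gamma y^{1-s}\,dA,\qquad0<\omega\le\tfrac94 .
\]
For $\omega<2$, the function $G$ is positive and bounded far out in the cusps. Comparison with the
solutions $Cy^{1-s}+\e y^s$ and $cy^{1-s}-\e y^s$ shows that it is comparable to $y^{1-s}$ there.
Hence the integral in Proposition~\ref{pr:mellin} is finite exactly when $I(\omega)$ is.

Let $\mu_k=\mu(\{e^k\le y<e^{k+1}\})$ and $\beta=\limsup_{k\to\infty} k^{-1}\log\mu_k$. By
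considering partial sums or tails of $\sum\mu_k$, we see that $\alpha=\beta\ge0$ if $\mu(M)=\infty$,
and that $\alpha=\beta\le0$ if $\mu(M)=|M|$. In the remaining case, $\beta\le0=\alpha$.

\begin{lemma}\label{le:I}
The finiteness of $I(\omega)$ is unaffected if $m$ is replaced by $m_r$, $r\ge1$. If
$\beta\ge-\frac59$, then $I(\omega)$ is finite for $\omega<\Omega(\beta)$ and infinite for
$\omega>\Omega(\beta)$. If $\beta<-\frac59$, then it is finite for all $\omega\le\frac94$.
\end{lemma}
\begin{proof}
In the upper half-plane, the ball of radius $r$ about a point of height $Y$ lies in a rectangle
$\{|\log(y/Y)|\le r\}$ of width $C(r)Y$. It contains a rectangle $\{|\log(y/Y)|\le\frac12\}$ of width
$cY$. So at points of $E_j$ of large height $Y$,
\[
cY\mu\bigl(E_j\cap\{|\log\tfrac yY|\le\tfrac12\}\bigr)\le m\le m_r
\le C(r)Y\mu\bigl(E_j\cap\{|\log\tfrac yY|\le r\}\bigr).
\]
Since $dA=y^{-2}dy\,d\theta$, the integral formed with $m_r$ converges if and only if
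$\sum_k(e^k\mu_k)^\gamma e^{-sk}$ does. This series converges if $\beta<s/\gamma-1$ and diverges if
$\beta>s/\gamma-1$. The map $\omega\mapsto s/\gamma-1$ is a decreasing bijection from $(0,\frac94]$
onto $[-\frac59,\infty)$. Substituting $s=(1+\beta)\omega/2$ in $s(s-1)=2-\omega$ shows that its
inverse is $\Omega$.
\end{proof}

Together with Proposition~\ref{pr:mellin}, this proves that
\begin{equation}\label{eq:slow}
\omega_*=\Omega(\alpha)\quad\mbox{if }\alpha>0,\qquad\qquad\omega_*\ge2\quad\mbox{if }\alpha\le0 .
\end{equation}

\section{Finite area and the exact exponent}
Exponents greater than $2$ arise from cancellation, so they require a further argument. We assume
that $\mu(M)<\infty$ until the proof of Theorem~\ref{th:rate}. Set
\[
z=w-1=e^{2\tau}(\tilde u-1),\qquad n=e^{2\tau}(\tilde u-1-\log\tilde u)\ \ge0 .
\]
Then $z\ge-1$, and (\ref{eq:flow}) becomes
\begin{equation}\label{eq:z}
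\del_\tau z=\Delta z-\Delta n .
\end{equation}
For $\tau\ge\tau_1>0$ we have $\tilde u\ge1-e^{-2\tau_1}$, and so, with $C=C(\tau_1)$,
\begin{equation}\label{eq:n}
\tfrac12w-Ct\le n\le C\min\{|z|,\,z^2/t\}.
\end{equation}

The operator $S$ descends to $M$, where it is symmetric and preserves integrals. Thus
Lemma~\ref{le:area} gives $\int_Mw\,dA\le2\mu(M)+Ct$, and by dominated convergence
$\int_Mw\,dA=\int_MW\,dA\to\mu(M)$ as $t\to0$. In particular, $z$ and $n$ are bounded in $L^1(M)$ on
each interval $[\tau_1,T]$. Suppose that $\psi$ is smooth on $M\times[\tau_1,T]$, and that $\psi$,
$\del_\tau\psi$, $\nabla\psi$ and $\Delta\psi$ are bounded. Then
\begin{equation}\label{eq:weak}
\Bigl[\int_Mz\psi\,dA\Bigr]_{\tau_1}^T
=\int_{\tau_1}^T\!\!\int_M\bigl(z(\del_\tau+\Delta)\psi-n\Delta\psi\bigr)\,dA\,d\tau .
\end{equation}
To see this, multiply $\psi$ by a fixed cutoff function of $\log y-k$, use (\ref{eq:z}), and let
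$k\to\infty$; the cutoffs have uniformly bounded gradient and Laplacian. Taking $\psi=1$ gives
\begin{equation}\label{eq:mass}
\int_Mz\,dA=\mu(M)-|M| .
\end{equation}
Taking the test function $P_{T-\tau}\psi$, with $\psi\in\calC^\infty_c(M)$, gives Duhamel's formula
\begin{equation}\label{eq:duh}
\langle z(T),\psi\rangle=\langle z(\tau_1),P_{T-\tau_1}\psi\rangle
-\int_{\tau_1}^T\langle n(\tau),P_{T-\tau}\Delta\psi\rangle\,d\tau ,
\end{equation}
where $\langle\cdot,\cdot\rangle$ is the integral of the product.

Now let $2<\omega\le\frac94$ and $\kappa=\omega-2=s(1-s)$. Then $\frac12\le s<1$ and
$1<\gamma\le\frac98$. Write
\[
\|\psi\|=\int_M|\psi|\,y^{1-s}\,dA,\qquad J(\omega)=\int_1^\infty e^{\kappa\tau}\|n(\tau)\|\,d\tau .
\]
Theorem~\ref{th:main} enters through the following description of the nonlinear term.

\begin{lemma}\label{le:J}
$J(\omega)$ is finite if and only if $I(\omega)$ is finite.
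\end{lemma}
\begin{proof}
We claim that for $\tau\ge1$,
\begin{equation}\label{eq:Sn}
c\,m\one_{\{m>Ct\}}\le Sn\le C\bigl(m_3\one_{\{m_3>t\}}+t\,S(F^2)+t^{-1}\bigr).
\end{equation}
By (\ref{eq:n}) and Lemma~\ref{le:area}, $cm-Ct\le Sn\le C(m_2+t)$. This gives the lower bound, and
the upper bound where $m_3>t$. If $m_3(x)\le t$, then (\ref{eq:smooth}) and Theorem~\ref{th:main}
give $w=uq\le CtF$ on $B_2(x)$, so $n\le C(tF^2+t^{-1})$ there. This proves (\ref{eq:Sn}).

Since $\log y$ is Lipschitz, $\|S\psi\|$ is comparable to $\|\psi\|$ for $\psi\ge0$. Also
$e^{\kappa\tau}d\tau$ is comparable to $t^{\gamma-2}dt$. Integrate (\ref{eq:Sn}) against
$t^{\gamma-2}y^{1-s}\,dt\,dA$. The left side gives at least $cI(\omega)-C$. On the right, the first
term gives at most $C\|m_3^\gamma\|$, which is finite with $I(\omega)$ by Lemma~\ref{le:I}, and the
third term gives a constant.

For the second term, the Cauchy--Schwarz inequality and $0\le P_\sigma\one_{\{\cdot\}}\le1$ yield
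\[
F^2\le4\int_0^\infty e^{-3\sigma}P_\sigma\one_{\{m>te^{-2\sigma}\}}\,d\sigma .
\]
As $\Delta y^{1-s}\le C$, we have $P_\sigma y^{1-s}\le y^{1-s}+C\sigma$, and hence
$\|P_\sigma\psi\|\le C(1+\sigma)\|\psi\|$. Computing as in (\ref{eq:mellin}), we obtain
\[
\gamma\int_0^\infty t^{\gamma-1}\|F^2\|\,dt
\le4\int_0^\infty e^{-(3-\omega)\sigma}\|P_\sigma(m^\gamma)\|\,d\sigma\le CI(\omega). \qedhere
\]
\end{proof}

The spectrum of $-\Delta$ in $[0,\frac14)$ consists of finitely many eigenvalues
$0=\lambda_0<\lambda_1\le\cdots$, with orthonormal eigenfunctions $\varphi_i$. If
$\lambda_i=s_i(1-s_i)$ with $s_i>\frac12$, then $\varphi_i=O(y^{1-s_i})$; see \cite{Iw}.

\begin{proposition}\label{pr:expand}
If $2<\omega\le\frac94$ and $I(\omega)<\infty$, then there are constants $b_i$, with
$b_0\varphi_0=\mu(M)/|M|-1$, such that
\[
z=\sum_{\lambda_i<\kappa}b_ie^{-\lambda_i\tau}\varphi_i+O(e^{-\kappa\tau})
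\qquad\mbox{in }\calC^\infty_{\rm loc}.
\]
\end{proposition}
\begin{proof}
For $\psi\in\calC_c^\infty(M)$ let
$P^\perp_\sigma\psi=P_\sigma\psi-\sum_{\lambda_i<\kappa}e^{-\lambda_i\sigma}
\langle\psi,\varphi_i\rangle\varphi_i$. We claim that
\begin{equation}\label{eq:kernel}
|P^\perp_\sigma\psi|\le Ce^{-\kappa\sigma}y^{1-s}\sup|\psi| .
\end{equation}
Each $\varphi_i$ in the sum is $o(y^{1-s})$ as $y\to\infty$, so this is clear for $\sigma\le1$. On the
compact set $\{y\le1\}$ it follows from
$\|P^\perp_\sigma\psi\|_{L^2}\le e^{-\kappa\sigma}\|\psi\|_{L^2}$ and interior estimates. In the
cusps it then follows from the maximum principle, because $e^{-\kappa\sigma}y^{1-s}$ solves the heat
equation there and $P^\perp_\sigma\psi=o(y^{1-s})$ uniformly in $\sigma$.

By Lemma~\ref{le:J}, $J(\omega)<\infty$. At $\tau=1$ we have $\|z\|\le C\|m_2+1\|<\infty$, by
Lemmas~\ref{le:area} and~\ref{le:I} and since $\gamma>1$. So we may define
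\[
b_i=e^{\lambda_i}\langle z(1),\varphi_i\rangle
+\lambda_i\int_1^\infty e^{\lambda_i\tau}\langle n(\tau),\varphi_i\rangle\,d\tau ,
\]
and the part of this integral beyond $T$ is $O(e^{-(\kappa-\lambda_i)T})$. The value of $b_0$ comes
from (\ref{eq:mass}). Let $\hat z=z-\sum b_ie^{-\lambda_i\tau}\varphi_i$. Using (\ref{eq:duh}) with
$\tau_1=1$, and applying (\ref{eq:kernel}) to $\psi$ and to $\Delta\psi$, we find
\[
|\langle\hat z(T),\psi\rangle|\le Ce^{-\kappa T}\|\psi\|_{\calC^2}.
\]
By (\ref{eq:slow}), $\tilde u-1=O(e^{-3\tau/2})$ in $\calC^\infty_{\rm loc}$. Hence
$(\del_\tau-\Delta)\hat z=-\Delta n=O(e^{-\tau})$ in $\calC^\infty_{\rm loc}$. The interior estimates
for distributional solutions of the heat equation now give $\hat z=O(e^{-\kappa\tau})$ in
$\calC^\infty_{\rm loc}$.
\end{proof}

The converse rests on the sign of $n$.

\begin{proposition}\label{pr:converse}
If $\mu(M)=|M|$ and $2<\omega<\min\{\omega_*,\frac94\}$, then $I(\omega)<\infty$.
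\end{proposition}
\begin{proof}
We construct bounded test functions which approximate $e^{\kappa\tau}y^{1-s}$. Choose a smooth
concave function $\Psi_0$ on $(0,\infty)$ which equals $y^{1-s}$ for $y\le\frac12$ and is constant
for $y\ge1$. With $\Gamma_\sigma(\xi)=(4\pi\sigma)^{-1/2}e^{-\xi^2/4\sigma}$, the function
\[
\Psi(y,\sigma)=\int_\RR\Psi_0(ye^{\xi-\sigma})\,\Gamma_\sigma(\xi)\,d\xi
\]
solves $\del_\sigma\Psi=y^2\del_y^2\Psi$. It is positive and concave in $y$, and $(y\del_y)^k\Psi$ is
bounded for each $k$. Write $\Psi_0=y^{1-s}V_0(\log y)$. Completing the square gives
\[
\Psi=e^{-\kappa\sigma}y^{1-s}V(\log y,\sigma),\qquad
V(r,\sigma)=\int_\RR V_0\bigl(r+\xi-(2s-1)\sigma\bigr)\Gamma_\sigma(\xi)\,d\xi .
\]
The function $V_0$ is bounded with all its derivatives and equals $1$ near $-\infty$, and
$s>\frac12$. So $V$ is bounded with all its derivatives, and $V(\cdot,\sigma)\to1$ in
$\calC^\infty_{\rm loc}$ as $\sigma\to\infty$.

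Let $\chi=\chi(y)\ge0$ be smooth, with $\chi=0$ for $y\le1$ and $\chi=1$ for $y\ge2$. Apply
(\ref{eq:weak}) on $[1,T]$ to
\[
\psi=\chi\,e^{\kappa T}\Psi(y,T-\tau)=\chi\,e^{\kappa\tau}y^{1-s}V(\log y,T-\tau).
\]
By hypothesis, $z$ and $n$ are $O(e^{-\kappa'\tau})$ on compact sets for some $\kappa'>\kappa$. The
integral over $\{y\le2\}$ on the right of (\ref{eq:weak}) is therefore bounded independently of $T$.
On $\{y>2\}$ we have $(\del_\tau+\Delta)\psi=0$. At $\tau=T$, (\ref{eq:mass}) gives
\[
\int_Mz\psi\,dA=-\Psi_0(1)\,e^{\kappa T}\int_M(1-\chi)z\,dA=O(1).
\]
At $\tau=1$, the bound $z\ge-1$ gives $-\int z\psi\,dA\le C\int y^{1-s}dA<\infty$. Altogether,
\[
\int_1^T\!\!\int_{\{y>2\}}n\,(-\Delta\psi)\,dA\,d\tau\le C
\]
with $C$ independent of $T$. On $\{y>2\}$, the function $-\Delta\psi$ is nonnegative by concavity,
and it tends to $\kappa e^{\kappa\tau}y^{1-s}$ as $T\to\infty$. By Fatou's lemma this region makes a
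finite contribution to $J(\omega)$, as does $\{y\le2\}$. Lemma~\ref{le:J} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rate}]
We begin with (iii), which says that $w\to\mu(M)/|M|$. If $\mu$ has compact support, this follows
from Proposition~\ref{pr:expand}. In general, comparison with the restrictions of $\mu$ to compact
sets, by (A), gives $\liminf w\ge\mu(M)/|M|$ locally uniformly. This settles the case of infinite
area. If the area is finite, then $w\ge0$ and $\int_Mw\,dA=\mu(M)$, so $w\to\mu(M)/|M|$ in $L^1(M)$.
The convergence is locally uniform, since $|\nabla w|\le Cw$ on compact sets for large $t$ by
Lemma~\ref{le:upper}(a).

If $\mu(M)\ne|M|$, then $\alpha\ge0$, and $\omega_*\le2$ by (iii). Hence $\omega_*=\Omega(\alpha)$ by
(\ref{eq:slow}).

Suppose that $\mu(M)=|M|$, so that $\alpha=\beta\le0$ and $\omega_*\ge2$. If $\alpha>-\frac59$, then
Proposition~\ref{pr:converse} and Lemma~\ref{le:I} give $\omega_*\le\Omega(\alpha)$. If
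$\omega_*<\Omega(\max\{\alpha,-\frac59\})$, choose $\omega$ strictly between these two numbers. Then
$I(\omega)<\infty$, and Proposition~\ref{pr:expand} applies with $b_0=0$. Some $b_i$ must be nonzero,
and $\omega_*=2+\lambda_i$ for the first such $i$. If $\alpha<-\frac59$, we may take
$\omega=\frac94$ in that proposition, and obtain $z=O(e^{-\lambda_*\tau})$.

It remains to prove the last assertion of (ii). Fix $\kappa\in(\lambda_*,1)$, and let $\Pi$ be the
spectral projection of $-\Delta$ for $[0,\kappa)$. There is a function $z_0\in\calC_c^\infty(M)$ with
mean zero and $\Pi z_0\ne0$. Take $g_0=(1+\e z_0)h$ with $\e>0$ small. Comparison with the flows
$(1\pm\e\sup|z_0|+2t)h$ gives $|z|\le C\e$, so $0\le n\le C\e^2e^{-2\tau}$. On the range of $\Pi$ the
operator $e^{-\tau\Delta}$ has norm at most $e^{\kappa\tau}$. Therefore
\[
\zeta=\e\,\Pi z_0-\int_0^\infty e^{-\tau\Delta}\Delta\Pi\,n(\tau)\,d\tau=\e\,\Pi z_0+O(\e^2)
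\]
is a nonzero element of $L^2(M)$ for small $\e$. Let $\tau_1\to0$ in (\ref{eq:duh}) and split
$\psi=\Pi\psi+(1-\Pi)\psi$. This gives
\[
\langle z(T),\psi\rangle=\langle P_T\zeta,\psi\rangle+O(e^{-\kappa T}),\qquad
\langle P_T\zeta,\psi\rangle=\int_{[0,\kappa)}e^{-\lambda T}\,d\nu(\lambda),
\]
where $\nu$ is a finite signed measure. If $\omega_*>2+\kappa$, the last integral is
$O(e^{-\kappa T})$. Its Laplace transform $\int(\lambda-\xi)^{-1}d\nu(\lambda)$ then extends
holomorphically to ${\rm Re}\,\xi<\kappa$, so $\nu=0$ by the Stieltjes inversion formula. Thus
$\langle\zeta,\psi\rangle=0$ for all $\psi\in\calC_c^\infty(M)$, a contradiction. Hence
$\omega_*\le2+\kappa$ for this metric, and $\kappa$ may be taken arbitrarily close to $\lambda_*$.
\end{proof}

\section{Ends of regular growth}
We now prove Theorem~\ref{th:lead}. Let $\omega=\Omega(a-1)<2$. In the notation (\ref{eq:param}) we
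have $s=a\gamma>1$ and $\gamma<1$. Write $\calE_j=\calE_j(\cdot,s)$. Then $\calL$ annihilates
$t^{-\gamma}\calE_j$ on $M$, and $(y^a/t)^\gamma$ on the upper half-plane.

The model is the flow on the upper half-plane with initial metric $y^ah$. This is one of the
expanding solitons of \cite[\S5.3]{TY2} and \cite{PT}. By uniqueness and scaling, its function $q$
has the form $Q(y^a/t)$, and $Q>0$ by Theorem~\ref{th:main}. The initial measure $c_jy^a\,dA$ gives
$Q(c_jy^a/t)$, where $Q(0)=0$.

Both for the model and on $M$ we have $m_r\le Cy^a$. So for small $\e$, (\ref{eq:sub}) holds on the
closure of
\[
U_\e=\{(x,t):y(x)^a<\e t\}.
\]
For the model, apply Lemma~\ref{le:max} on $U_\e$, using (\ref{eq:Lq}) and (\ref{eq:sub}). This gives
\[
\frac{Q(\e)}{\e^\gamma}\le\frac{Q(\xi)}{\xi^\gamma}\le\bigl(1+CQ(\e)\bigr)\frac{Q(\e)}{\e^\gamma},
\qquad0<\xi\le\e .
\]
Thus $Q(\xi)/\xi^\gamma$ is monotone and bounded near $0$, and has a limit $\Theta(a)\in(0,\infty)$.

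Returning to $M$, we claim that for fixed $\e$,
\begin{equation}\label{eq:front}
q(\cdot,t)\to Q(c_j\e)\quad\mbox{uniformly on }E_j\cap\{y^a=\e t\},\quad\mbox{as }t\to\infty .
\end{equation}
Lift to the upper half-plane so that $\{y\ge1\}$ covers $E_j$, and consider the flows
\[
u_\lambda(\theta,y,t)=\lambda^{-a}u(\lambda\theta,\lambda y,\lambda^at),\qquad\lambda\to\infty .
\]
Their initial values converge locally uniformly to $c_jy^a$. By (C) they are uniformly bounded above
on compact subsets of $\HH^2\times[0,\infty)$, and $u_\lambda\ge2t$. So every sequence has a
subsequence which converges smoothly for $t>0$ to a complete Ricci flow. For
$\psi\in\calC^\infty_c(\HH^2)$ and $t\le1$,
\[
\Bigl|\frac d{dt}\int(u_\lambda-2t)\psi\,dA\Bigr|
\le\int\log\frac{u_\lambda}{2t}\,|\Delta\psi|\,dA\le C(\psi)\,t^{-1/2}.
\]
Hence the limit has initial measure $c_jy^a\,dA$, and (A) identifies it with the model flow.
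Evaluating at $t=1$, $y=\e^{1/a}$, $|\theta|\le1$ proves (\ref{eq:front}).

Put $Q_j=Q(c_j\e)$ and let $\eta>0$. For a large enough constant $K$, the inequalities
\begin{align*}
q&\ge(\e t)^{-\gamma}\sum_j(Q_j-\eta)\,\calE_j-\frac Kt,\\
\Phi(f)&\le(\e t)^{-\gamma}\sum_j\bigl((1+CQ_j)Q_j+\eta\bigr)\calE_j+\frac Kt
\end{align*}
hold on $\del U_\e$. For large $t$ this follows from (\ref{eq:front}) and (\ref{eq:sub}), since
$(\e t)^\gamma=y^s$ on $\del U_\e$. For bounded $t$ it is ensured by the choice of $K$, since the
other terms are bounded on $\overline{U_\e}$. The right sides are annihilated by $\calL$. So
Lemma~\ref{le:max}, applied on the universal cover, extends both inequalities to $U_\e$.

Any compact subset of $M$ lies in $\{y^a<\e t\}$ for large $t$. Multiply by $t^\gamma$, recall that
$\gamma<1$ and $q\le\Phi(f)$, and let $t\to\infty$, then $\eta\to0$, and finally $\e\to0$. Since
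$\e^{-\gamma}Q_j\to\Theta(a)c_j^\gamma$, we conclude that
\[
t^\gamma q\to\Theta(a)\sum_jc_j^\gamma\,\calE_j
\]
locally uniformly. As $u/2t-1=q/(1-q)$, this proves Theorem~\ref{th:lead}. \hfill$\Box$

\end{document}
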